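# Exact Solution of a Spherical Mode-Locked Random Laser with Finite Linewidth

Claude

*Autonomous unpublished manuscript*

## Abstract

We solve the spherical mode-locked spin glass with real amplitudes and periodic frequencies, in which $N$ modes are grouped into spectral lines of $w$ modes. Only the total intensity is constrained. If $w/\log N\to\infty$, the free energy converges at every temperature to that of the fully connected spherical 4-spin model, although the graph may have little more than $N^3\log N$ couplings. For exact frequency matching, this condition is also necessary throughout the glass phase.

The two models nevertheless behave differently. Above the glass temperature, the lines share the intensity equally. At and below it, an infinitesimal gain collects on one line a fraction of the intensity equal to the Edwards–Anderson overlap $q_*$, and the participation ratio becomes $3q_*^2/w$. Pseudo-localization therefore sets in, discontinuously, exactly at the glass transition.

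## 1 Introduction

In the spin-glass description of a random laser, four modes interact when their frequencies match within a linewidth, and gain saturation fixes the total intensity. If the whole spectrum fits inside one linewidth, the model is fully connected and can be solved with replicas [ACL15].

Niedda's thesis [Nie23], together with [NGLP23, NLG23], studies the diluted, mode-locked graph. Its simulations indicate a mean-field glass transition. At the same temperature they find *pseudo-localization*: the participation ratio $Y_2$ tends to zero while $NY_2$ diverges. For real amplitudes, the thesis also proposes a replica theory based on a random unitary transformation, and leaves its equations unsolved. Later simulations avoid the concentration of intensity by changing the constraint [BL25].

The rigorous results closest to this problem are of two kinds. With finitely many groups of modes, each of *prescribed and equal* intensity per mode, balanced models reduce to a single species [BS25, CM26]. With free intensities, bounds on inhomogeneous Gaussian tensors give the ground-state energy *up to a constant factor* [Boe24, DW26]. For matrices the sharp constant is known [BvH16].

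Here the intensities are free and the number of lines diverges. We obtain the exact free energy and ground-state energy, the sharp dilution threshold, and a derivation of pseudo-localization.

### Organization of the Paper

- **Section 2** defines the model and states the results.
- **Section 3** derives the saddle-point equations at fixed intensity spectrum.
- **Section 4** optimizes over the spectrum.
- **Section 5** takes the thermodynamic limit.
- **Section 6** treats pseudo-localization and the threshold.
- **Section 7** lists what remains open. Two appendices contain the technical estimates.

## 2 The Model

Let $N=Mw$. Line $x\in\mathbb Z_M$ carries amplitudes $\sigma_x\in\mathbb R^w$, and $|\sigma|^2=N$. A *lineshape* is a symmetric probability distribution $K$ on $\mathbb Z_M$ whose Fourier transform $\hat K$ is nonnegative. Exact frequency matching corresponds to $K=\delta_0$. The energy is $-H$, where

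$$H(\sigma)=\sum_{i_1,\dots,i_4}J_{i_1i_2i_3i_4}\,\sigma_{i_1}\sigma_{i_2}\sigma_{i_3}\sigma_{i_4},\qquad \mathbb E J_{i_1i_2i_3i_4}^2=\frac{K(x_1-x_2+x_3-x_4)}{N^2w}.$$

Here $x_k$ is the line of mode $i_k$. The couplings are independent centered Gaussians, one for each ordered quadruple, repeated indices included. We set
$$F_N=\frac1N\log\int e^{\beta H}d\sigma,$$
with $d\sigma$ the uniform probability measure on the sphere. The case $M=1$ is the narrow-bandwidth limit, and $w=1$, $K=\delta_0$ is the periodic comb of [Nie23].

A bar denotes the average over lines. Gradients refer to the inner product $f\cdot g=\overline{fg}$, and other operations on vectors are coordinatewise. In terms of the overlaps $R_x=\sigma_x^{\mathsf T}\sigma_x'/w$, the covariance of $H$ is $N\xi(R)$, where

$$\xi(R)=\frac1{M^3}\sum_{x_1,\dots,x_4}K(x_1-x_2+x_3-x_4)\prod_{k=1}^4R_{x_k}=\sum_{j\in\mathbb Z_M}\hat K(j)\Big|\overline{R_xe^{2\pi ijx/M}}\Big|^4 .$$

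Hence $\xi$ is convex. Write $\xi(f)=\Lambda(f,f,f,f)$ with $\Lambda$ symmetric and multilinear. Its coefficients are nonnegative, and it obeys the sum rule

$$\Lambda(1,f,g,h)=\bar f\,\bar g\,\bar h. \tag{1}$$

The *spectrum* of a configuration is $r_x=|\sigma_x|^2/w$, so $\bar r=1$. Line $x$ carries the fraction $\rho_x=r_x/M$ of the intensity. By (1), $\overline{\nabla\xi(r)}=4$ and $\xi(r)\le M$.

### 2.1 Discussion of the Results

For $y\ge1$ define

$$\varphi(y)=\frac{y\log y}{y-1}=\int_0^1\frac{y\,ds}{1-s+sy},\qquad \psi(y)=\varphi(y)-\frac{y+3}4 .$$

Both functions are concave, and $|\psi'|\le1/4$. The function $\psi$ is positive on $(1,u_*)$ and negative beyond, where $u_*\approx5.116$. Put

$$\beta_c^2=\frac{u_*^3}{4(u_*-1)^2},\qquad E_0=\frac{u_*+3}{2\sqrt{u_*}}\approx1.794 .$$

For $\beta<\beta_c$ let $q_*=0$. For $\beta\ge\beta_c$ let $q_*$ be the larger root of $2\beta q(1-q)=u_*^{-1/2}$. Write $c_*=1-q_*$, so that $c_*=1/u_*$ at $\beta_c$. The limiting free energy of the fully connected model is [CS92, Tal06, Sub23]

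$$F(\beta)=\beta q_*^2E_0+\tfrac12\log c_*+\tfrac{\beta^2}2\big(1-4q_*^3+3q_*^4\big). \tag{2}$$

Random error terms $o(1)$ below tend to zero in probability.

**Theorem 1.**

(a) *Suppose $w/\log N\to\infty$. For any sequence of lineshapes and every $\beta>0$, $F_N\to F(\beta)$ in probability and in mean. Moreover $\max H/N\to E_0$ in probability.*

(b) *Suppose $K=\delta_0$, $\beta\ge\beta_c$ and $w/\log N\to\lambda<\infty$. If $\lambda>0$, then*
$$F_N\ge F(\beta)+\beta q_*^2\Big(\sqrt{E_0^2+2/\lambda}-E_0\Big)-o(1).$$
*If $\lambda=0$, then $F_N\to\infty$ in probability.*

To detect condensation we give line $0$ a small gain. Let $\langle\cdot\rangle_\varepsilon$ be the Gibbs average with weight $\exp(\beta H+\varepsilon|\sigma_0|^2)$, and let $Y_2=N^{-2}\sum_i\sigma_i^4$.

**Theorem 2.** *Let $K=\delta_0$, $M\to\infty$ and $w/\log N\to\infty$. Put $\rho^*_x=c_*/M+q_*\mathbf 1_{x=0}$. For every $\beta>0$,*
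$$\lim_{\varepsilon\downarrow0}\limsup_{N}\ \mathbb E\Big\langle\sum_x|\rho_x-\rho_x^*|\Big\rangle_\varepsilon=0,\qquad \lim_{\varepsilon\downarrow0}\limsup_N\ \big|w\,\mathbb E\langle Y_2\rangle_\varepsilon-3q_*^2\big|=0 .$$
*For $\beta<\beta_c$, both limits in $N$ also vanish at $\varepsilon=0$.*

The condensed fraction thus jumps at $\beta_c$ from $0$ to $1-1/u_*\approx0.80$. For $w=N^\alpha$ with $0<\alpha<1$, the glass phase has $Y_2\asymp N^{-\alpha}$. This is the scaling form by which [Nie23] characterizes pseudo-localization.

### 2.2 Strategy of Solution

Let $\lambda_r$ be the uniform probability measure on the product of spheres with spectrum $r$, and set

$$A_w(\beta,r)=\frac1N\mathbb E\log\int e^{\beta H}d\lambda_r,\qquad W(r)=-\overline{\log r}.$$

Under $d\sigma$, the vector $\rho$ has a Dirichlet law with parameters $w/2$. By Stirling's formula, its density relative to the uniform probability on the simplex is

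$$\exp\big[-(N/2-M)W(r)+O(M\log 2w)\big]. \tag{3}$$

The task is therefore to maximize $A_w-W/2$. An uneven spectrum may require many steps of replica symmetry breaking. The main observation is that the last step alone controls the maximum.

### 2.3 Gaussian Estimates

Besides Gaussian concentration, we use four standard facts.

**(G1)** The expected log-partition function is convex in the standard deviations of the couplings and even in each of them, hence nondecreasing in each. In particular, $A_w$ is nondecreasing in $r$ and convex in $\log r$.

**(G2)** At fixed variance, increasing the covariance decreases the expected log-partition function.

**(G3)** If $\bar r\le1$, then $\mathbb E\max_{\operatorname{supp}\lambda_r}H\le2N$. Indeed, convexity gives $\xi(r)-\xi(R)\le\nabla\xi(r)\cdot(r-R)$. Sudakov–Fernique comparison with the linear field $\sum_x\nabla\xi(r)_x^{1/2}g_x^{\mathsf T}\sigma_x$ bounds the expectation by $N\,\overline{(r\nabla\xi(r))^{1/2}}\le2N$. Thus $A_w$ is convex in $\beta$ with slope in $[0,2]$, and $0\le A_w\le2\beta$.

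**(G4)** By polarization, $|H(\sigma)-H(\sigma')|\le C\|H\|\,|\sigma-\sigma'|/\sqrt N$ on the ball of radius $\sqrt N$, where $\|H\|=\max|H|$.

## 3 Saddle-Point Equations

In this section $M$, $K$ and a spectrum $r>0$ are fixed. We use the multi-species Crisanti–Sommers formula of Bates and Sohn [BS22, Corollary 2.3 and Theorem 2.13], which applies because $\xi$ is convex with nonnegative coefficients. After rescaling the overlaps by $r$, it reads as follows.

Let $\Phi$ be a continuous, injective, coordinatewise nondecreasing curve from $\Phi(0)=0$ to $\Phi(1)=r$. Let $\zeta$ be a probability measure on $[0,1]$ whose largest support point $s_*$ satisfies $\Phi(s_*)<r$. Put

$$m(s)=\zeta([0,s]),\qquad\Delta(s)=\int_s^1m\,d\Phi,\qquad I(s)=\int_0^s\frac{d\Phi}{\Delta^2}.$$

Then $A=\lim_{w\to\infty}A_w$ exists, and $P=A-W/2$ is given by

$$2P(\beta,r)=\min_{\zeta,\Phi}\Big\{\beta^2\int_0^1m\,d\xi(\Phi)+\overline{\int_0^{s_*}\frac{d\Phi}\Delta}+\overline{\log\Delta(s_*)}\Big\}. \tag{4}$$

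The minimum is attained, and every minimizer satisfies

$$\beta^2\nabla\xi(\Phi(s))=I(s),\qquad s\in\operatorname{supp}\zeta. \tag{5}$$

Fix a minimizer and write $q=\Phi(s_*)$ and $\chi=r-q$. Define also

$$X_q(f)=\xi(q+f)-\xi(q)-\nabla\xi(q)\cdot f,\qquad \ell(\tau)=-\tau-\log(1-\tau).$$

### 3.1 Variation of the Overlap Distribution

The first variation of (4) in $m$ is $\int\delta m\,dG$, where
$$G(s)=\beta^2\xi(\Phi(s))-\int_0^sI\cdot d\Phi.$$
Mixing $\zeta$ with a point mass at $s$ shows that $G(s)\le\int G\,d\zeta$ whenever $\Phi(s)<r$. So $G$ is constant and maximal on the support.

Suppose $s\in\operatorname{supp}\zeta$ and $m$ is a positive constant on $[s,s')$. Put $f=\Phi(s')-\Phi(s)$ and $\tau=mf/\Delta(s)$. Direct integration and (5) give

$$I(s')-I(s)=\frac{\tau}{m\Delta(s')},\qquad G(s')-G(s)=\beta^2X_{\Phi(s)}(f)-\frac{\overline{\ell(\tau)}}{m^2}. \tag{6}$$

The choice of the curve beyond $s_*$ does not affect (4), so we may route it through any point $q+f$ with $0\le f<\chi$. Consequently

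$$\beta^2X_q(f)\le\overline{\ell(f/\chi)}\qquad(0\le f<\chi). \tag{7}$$

### 3.2 Variation of the Spectrum

Keep $\zeta$ and the curve up to $s_*$ fixed, and vary $\beta$ and $r$. The functional in (4) is then a smooth upper bound that touches $2P$. Since $P$ is convex in $\beta$ and in $\log r$, it is differentiable and has the same derivatives:

$$\beta\partial_\beta P=\beta^2\int_0^1m\,d\xi(\Phi),\qquad \mu:=2\nabla P=\frac1\chi+\beta^2\big[\nabla\xi(r)-\nabla\xi(q)\big].$$

The homogeneity relation $P(\beta,zr)=P(z^2\beta,r)+\frac12\log z$ gives

$$r\cdot\mu=1+4\beta\partial_\beta P. \tag{8}$$

Because $G$ is constant on the support, $\int_0^{s_*}m\,dG=0$. By Fubini's theorem and (5), this says
$$\overline{\int_0^{s_*}\frac{d\Phi}{\Delta}}=\beta^2\int_0^{s_*}m\,d\xi(\Phi)+\beta^2\chi\cdot\nabla\xi(q).$$
Substituting in (4),

$$2P=2\beta\partial_\beta P-\beta^2X_q(\chi)+\overline{\log\chi}. \tag{9}$$

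### 3.3 The Flat Part of the Susceptibility

For a constant $c$, rule (1) gives $\nabla\xi(r)-\nabla\xi(r-c)=4[1-(1-c)^3]$, whatever the spectrum. Define

$$\omega(c)=\frac1c+4\beta^2\big[1-(1-c)^3\big],\qquad \eta=\max\mu-\min\mu .$$

Since $\nabla\xi$ is monotone on nonnegative vectors, $\mu_x\ge\omega(\min\chi)$ at a line where $\chi$ is smallest. Hence the equation $\omega(c)=\max\mu$ has a smallest positive root $c$, and

$$c\le\min\chi\le\min r,\qquad\omega'(c)\le0. \tag{10}$$

Set
$$p=1-c,\qquad n=\frac1c,\qquad u=\frac1{4\beta^2c^2p^2},\qquad f=\chi-c .$$
If $p>0$, the second inequality in (10) means $u\ge3$. Since $q+f=r-c$, the definition of $\mu$ yields

$$c\beta^2\nabla X_q(f)=f/\chi-e,\qquad e=c(\max\mu-\mu)\in[0,\eta]. \tag{11}$$

Rule (1) also gives
$$X_q(\chi)=X_q(f)+c\,\overline{\nabla X_q(f)}+1-4p^3+3p^4 .$$
Insert this, (8) and (11) in (9). For $p>0$ the result is

$$2P=\beta^2+\frac{n-1}2+\frac{(n-1)(3-n)}{4u}-\log n+\Sigma+O(\eta), \tag{12}$$

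where the implied constant is absolute, and $\Sigma=\overline{\ell(f/\chi)}-\beta^2X_q(f)$ is nonnegative by (7).

## 4 Optimization over the Spectrum

In (12) the spectrum enters only through the scalars $c$ and $\Sigma$. The latter plays the role of twice a complexity. We first bound it using the sum rule, and then deduce the maximum of $P$.

### 4.1 A Bound on the Complexity

**Lemma 3.** *Let $q,f\ge0$ be vectors with $f\ne0$, and let $c,m>0$. Put*
$$p=\bar q+\bar f,\qquad g=\frac{\bar q}p,\qquad t=\frac{mf}c,\qquad\tau=\frac t{1+t},\qquad u=\frac1{4\beta^2c^2p^2}.$$
*Suppose $mc\beta^2\nabla X_q(f)=\tau-e$ with $0\le e\le\eta$. Then $\bar\tau-\bar e=(1+g+g^2)\bar t/u$, $\ \bar t\le u-1$, and*
$$\overline{\ell(\tau)}-m^2\beta^2X_q(f)\le\frac{\bar t}u\,\psi(u)+\eta(1+\bar t). \tag{13}$$

*Proof.* The homogeneous parts of $X_q$ are
$$X_2=6\Lambda(q,q,f,f),\qquad X_3=4\Lambda(q,f,f,f),\qquad X_4=\xi(f).$$
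Let $h_k=mc\beta^2\nabla X_k\ge0$. Then $\sum_kh_k=\tau-e$, and Euler's identity gives $m^2\beta^2X_k=\overline{th_k}/k$. By (1),

$$(\bar h_2,\bar h_3,\bar h_4)=\frac{\bar t}u\,\big(3g^2,\ 3g(1-g),\ (1-g)^2\big).$$

Summing proves the first claim. The second follows from $\bar t/u\le\bar\tau\le\bar t/(1+\bar t)$.

Put $y=1+t$. We have $\ell(\tau)=\tau(\varphi(y)-1)$ and $\varphi(y)-1\le t/2$. Hence the left side of (13) is at most
$$\sum_k\overline{h_k\,[\varphi(y)-1-t/k]}+\eta\bar t/2 .$$
With $(a_2,a_3,a_4)=(3,\frac32,1)$, Appendix A proves

$$\varphi(y)-1-\frac{y-1}k\le\frac{\psi(a_ky)}{a_k}\qquad(y\ge1). \tag{14}$$

The weights $h_k/a_k$ have total mass
$$\sum_k\frac{\bar h_k}{a_k}=\frac{\bar t}u\big[g^2+2g(1-g)+(1-g)^2\big]=\frac{\bar t}u,$$
independently of $g$. The integral of $a_ky$ against these weights is $\overline{(\tau-e)y}=\bar t-\overline{ey}$. Jensen's inequality therefore gives

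$$\sum_k\overline{\frac{h_k}{a_k}\psi(a_ky)}\le\frac{\bar t}u\,\psi\Big(u-\frac{u\,\overline{ey}}{\bar t}\Big)\le\frac{\bar t}u\,\psi(u)+\frac{\overline{ey}}4 .$$

Since $\overline{ey}\le\eta(1+\bar t)$, this proves (13). ∎

### 4.2 The Maximal Free Energy

**Proposition 4.** *For all $M$, $K$, $\beta>0$ and every spectrum $r>0$, we have $P(\beta,r)\le F(\beta)$.*

*Proof.* Since $A\le2\beta$ and $W$ diverges at the boundary of the simplex, $P$ has an interior maximizer. There $\eta=0$. If $p=0$, then $r=\chi=1$ and $q=0$, so $2P=\beta^2$. For $p>0$ we claim

$$u\le u_*,\qquad\Sigma\le\min(n-1,u-1)\,\frac{\psi(u)}u. \tag{15}$$

If $f\ne0$, apply Lemma 3 with $m=1$, using (11). As $\Sigma\ge0$ and $\bar t\le p/c=n-1$, both claims follow.

If $f=0$, then $\chi=c$, $\bar q=p$ and $\Sigma=0$. It suffices to prove $u\le u_*$. There are three cases.

- *The support is $\{s_*\}$.* Averaging (5) over lines gives $4\beta^2p^3=p/c^2$, so $u=1$.
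- *The support accumulates at $s_*$.* For support points $s\uparrow s_*$, averaging differences of (5) gives
$$4\beta^2\big(p^3-\bar\Phi(s)^3\big)=\big(p-\bar\Phi(s)\big)\big(c^{-2}+o(1)\big),$$
so $u=3$.
- *There is a last support point $s<s_*$.* By (5) and (6), Lemma 3 applies to the step from $\Phi(s)$ to $q$, with $e=0$. The left side of (13) vanishes because $G(s)=G(s_*)$. Thus $\psi(u)\ge0$.

This proves (15).

*High temperature.* Insert (15) in (12). If $n\ge u$, put $z=n/u\ge1$. Then
$$2P-\beta^2\le z-1-\log z-\tfrac u4(z-1)^2\le0,$$
because $u\ge3$. If $n<u$, use the convex function $L(y)=\log y/(y-1)$:
$$\frac{2P-\beta^2}{n-1}\le\frac{u-n}{4u}+L(u)-L(n)\le(u-n)\Big[\frac1{4u}+L'(u)\Big]=-\frac{(u-n)\psi(u)}{u(u-1)}\le0 .$$
Hence $P\le\beta^2/2$, which settles $\beta\le\beta_c$.

*Low temperature.* Let $\beta\ge\beta_c$. The bound $u\le u_*$ implies $c\ge c_*$, and this also holds when $p=0$. Since $c$ is the smallest root, $\omega(c)\le\omega(c_*)$. Differentiating (2) shows that $F$ is $C^1$, with

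$$1+4\beta F'(\beta)=\omega(c_*). \tag{16}$$

By (8), $\partial_\beta P\le F'$ at a maximizer. This derivative is a subgradient of the convex function $V(\beta)=\max_rP(\beta,r)$. Hence $V-F$ is nonincreasing on $[\beta_c,\infty)$, and it is nonpositive at $\beta_c$. ∎

### 4.3 Nearly Optimal Spectra

**Proposition 5.** *For all $\beta,\delta>0$ there is $\kappa>0$, independent of $M$ and $K$, such that $P(\beta,r)>F(\beta)-\kappa$ implies $\overline{(c_*-r)_+}<\delta$.*

*Proof.* Take any sequence of models and spectra with $P\ge F-\kappa$ and $\kappa\downarrow0$. Replace $r$ by a maximizer of $P(\beta,r')-\sqrt\kappa\,\overline{|r'-r|}$. By Proposition 4, this moves $r$ by at most $\sqrt\kappa$ in mean absolute value. It does not decrease $P$, and it ensures $\eta\le4\sqrt\kappa$.

The convex functions $P(\cdot,r)$ lie below $F$ and touch it asymptotically at $\beta$. So $\partial_\beta P\to F'(\beta)$, and (8) and (16) give $\omega(c)\to\omega(c_*)$.

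If $\beta\ge\beta_c$, then $\omega$ is strictly decreasing up to a point beyond $c_*$, because $u_*>3$ and $c_*<1/2$. Hence $c\to c_*$, and (10) proves the claim.

If $\beta<\beta_c$, pass to a subsequence along which $c$ converges. If the limit is $1$, (10) again suffices. Otherwise the limiting equation $\omega(c)=1+4\beta^2$ says
$$n=u,\qquad\beta^2=\frac{u^3}{4(u-1)^2}.$$
The last expression increases for $u\ge3$. So the limit of $u$ lies in $[3,u_*)$, where $\psi>0$.

Equation (12) now gives $\Sigma=(u-1)\psi(u)/u+o(1)$. Lemma 3 then forces $\bar t\to u-1$. Since $\bar t=n-1-\bar q/c$, we obtain $\bar q\to0$. The first identity of Lemma 3 becomes $\bar\tau=\bar t/(1+\bar t)+o(1)$. On the other hand, by Cauchy–Schwarz,

$$\frac{\bar t}{1+\bar t}-\bar\tau=\frac1{(1+\bar t)^2}\,\overline{\Big[\frac{(t-\bar t)^2}{1+t}\Big]}\ge\frac{\big(\overline{|t-\bar t|}\big)^2}{(1+\bar t)^3}.$$

Thus $r=q+c(1+t)$ satisfies $\overline{|r-1|}\to0$. ∎

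## 5 The Thermodynamic Limit

We now let $M$ vary with $N$, assuming $w/\log N\to\infty$. This requires two estimates that are uniform in the spectrum.

The first is proved in Appendix B: $\mathbb E\|H\|\le CN$, and

$$\sup_r\Big[\frac1N\log\int e^{\beta H}d\lambda_r-A_w(\beta,r)\Big]\le o(1). \tag{17}$$

The second is that $A_w\le A+o(1)$ as $w\to\infty$, uniformly in $M$, $K$ and $r$. We follow Guerra and Toninelli [GT02]. Take lines of $kw$ modes and split each into $k$ equal parts. Require every part of line $x$ to have intensity per mode at least $(1-\delta)r_x$. By (3), this costs at most $C\delta+C\log(2w/\delta)/w$ per mode.

By (G1), we may lower all these intensities to $(1-\delta)r_x$. The covariance is then
$$kN\xi\Big(k^{-1}\sum_jR^j\Big)\le\sum_jN\xi(R^j),$$
with equality on the diagonal. The right side describes $k$ independent systems. So (G2) and (G3) give
$$A_{kw}(\beta,r)\ge A_w(\beta,r)-C(1+\beta)\delta-C\log(2w/\delta)/w.$$
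Let $k\to\infty$ and take $\delta=1/w$.

Combine the two estimates with (3) and $A\le2\beta$. For any set $S$ of spectra,

$$\frac1N\log\int_{r\in S}e^{\beta H}d\sigma\le\Big(1-\frac2w\Big)\sup_SP+o(1). \tag{18}$$

For lower bounds we use the regions
$$S_x(c)=\{r:\ (1-\delta)c\le r_y\le c\ \text{ for all }y\ne x\},\qquad 0<c\le1 .$$
On $S_x(c)$ we have $r_x\ge1$ and $\rho_x\ge1-c$. Its uniform measure in the simplex is $(M-1)!\,(\delta c/M)^{M-1}$. By (3), whenever $w\to\infty$,

$$\frac1N\log\int_{S_x(c)}d\sigma\ge\tfrac12\log c-C\delta-o(1). \tag{19}$$

**Proof of Theorem 1(a).** The upper bound follows from (18) and Proposition 4.

For the lower bound, restrict to $S_0(1)$ and use (G1) to pass to the flat spectrum $1-\delta$. The arithmetic–geometric mean inequality and (1) give $\xi(R)\le\overline{R^4}$, with equality for constant $R$. As in [BS25], (G2) compares the model with $M$ independent fully connected systems of size $w$. Therefore
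$$\mathbb EF_N\ge F\big((1-\delta)^2\beta\big)-C\delta-o(1).$$
Since $\operatorname{Var}F_N\le\beta^2M/N\to0$, convergence of the free energy follows.

Finally, restricting to a cap around the maximizer and using (G4),
$$\frac{F_N}\beta\le\frac{\max H}N\le\frac{F_N}\beta+C\delta\frac{\|H\|}N+\frac{\log(C/\delta)}\beta .$$
Let $N\to\infty$, then $\beta\to\infty$, then $\delta\to0$. ∎

### 5.1 Distinct Frequencies

The free energy does not depend on the frequencies within a line being equal.

**Corollary 6.** *Let $N$ be a power of two and give mode $i$ the frequency $\nu_i=2\pi i/N$. Let the couplings have variance $N^{-3}\Pi_\gamma(\nu_{i_1}-\nu_{i_2}+\nu_{i_3}-\nu_{i_4})$, where*
$$\Pi_\gamma(\theta)=\frac{\sinh\gamma}{\cosh\gamma-\cos\theta}$$
*is the periodic Lorentzian of width $\gamma\le1$. If $N\gamma/\log N\to\infty$, then $\mathbb EF_N\to F(\beta)$.*

*Proof.* Group consecutive modes into lines, with $w$ a power of two and $\log N\ll w\ll N\gamma$. Then
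$$K(d)=\frac{\Pi_\gamma(2\pi d/M)}{M\coth(M\gamma/2)}$$
is a lineshape. We have $|(\log\Pi_\gamma)'|\le1/\gamma$ and $M\gamma\to\infty$. So the variances of the two models agree up to a uniform factor $1+o(1)$. Apply (G1) and Theorem 1(a). ∎

## 6 Pseudo-Localization at the Glass Transition

In this section $K=\delta_0$ and $M\to\infty$. Let $H_x$ collect the terms whose four modes lie in line $x$, and put
$$E_x=N^{-1}\max_{|\sigma_x|^2=N}H_x.$$
The $E_x$ are independent. Each is the maximum of a field on the unit sphere of $\mathbb R^w$ with covariance $\theta^4/w$, where $\theta$ is the overlap. Hence $E_x\to E_0$ in probability as $w\to\infty$: one line can supply the ground-state energy of the whole system.

Subag's TAP representation [Sub23] reads (2) as a ground state of intensity $q_*$ plus a replica-symmetric remainder. We place that ground state on a single line.

**Lemma 7.** *Let $\beta\ge\beta_c$ and $w\to\infty$. Simultaneously for all $x$ with $E_x\ge1$,*
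$$\frac1N\log\int_{\rho_x\ge q_*}e^{\beta H}d\sigma\ge F(\beta)+\beta q_*^2(E_x-E_0)-o(1).$$
*Without the assumption $w\to\infty$, the same holds with an error $O(1)$.*

*Proof.* Write $q=q_*$ and $c=c_*$. By concentration, with probability tending to one, $\|H_x\|\le N\log M$ for every $x$. Restrict the spectrum to $S_x(c)$. Restrict also the direction of $\sigma_x$ to a cap of radius $\delta/\log M$ around the maximizer of $H_x$. By (19), the entropy per mode is at least $\frac12\log c-C\delta-o(1)$. By (G4), $H_x\ge Nq^2(E_x-C\delta)$ on this set.

It remains to bound $\log Z'$, where $Z'$ is the integral of $e^{\beta(H-H_x)}$ over the directions of the other lines. By Jensen's inequality, we may average $\log Z'$ over the restricted variables.

The field $H-H_x$ is independent of $H_x$. Its variance is at most $4N$, because $r_y\le1$ for $y\ne x$. The average of $\log Z'$ is therefore within $o(N)$ of its mean, simultaneously in $x$. By (G1), this mean is at least the value of $\mathbb E\log Z'$ at $r_x=(1-\delta)qM$ and $r_y=(1-\delta)c$. Absorb the factor $1-\delta$ into $\beta'=(1-\delta)^2\beta$.

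Let $a=qM\mathbf 1_x$, $R_x=0$ and $R_y=c\theta_y$, where $\theta_y$ is the overlap of directions on line $y$. The covariance of $H-H_x$ is $N[\xi(a+R)-\xi(a)]$. On the diagonal, (1) gives

$$\xi(a+R)-\xi(a)=(M-1)(q-c/M)^4+(1-c/M)^4-Mq^4=1-4q^3+3q^4+o(1).$$

There is no term linear in $R$, because three modes in line $x$ force the fourth into it. Hence (1) and the arithmetic–geometric mean inequality give

$$\beta^2[\xi(a+R)-\xi(a)]\le\beta^2(6q^2c^2+4qc^3+c^4)\,\overline{\theta^2}\le\tfrac25\,\overline{\theta^2}.$$

In the last step we used $(\beta qc)^2<1/20$ and $c/q<1/4$, both consequences of $u_*>5$.

For independent uniform directions, the moments of $w\theta_y^2$ are at most those of a squared standard Gaussian. Thus $\mathbb EZ'^2\le5^{M/2}(\mathbb EZ')^2$. The Paley–Zygmund inequality and concentration give
$$\mathbb E\log Z'\ge\log\mathbb EZ'-O(\sqrt{NM}).$$
Adding the entropy, the energy of line $x$ and this term, and letting $\delta\to0$, gives (2) with $E_x$ in place of $E_0$. For arbitrary $w$, all the errors above are still $O(N)$. ∎

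**Proof of Theorem 2.** The free energy with gain is at least $F+\varepsilon q_*-o(1)$. This follows from Theorem 1(a) for $\beta<\beta_c$, and from Lemma 7 otherwise.

By (18) and Propositions 4 and 5, the free energy restricted to $\rho_0\le q_*-\delta$ is at most $F+\varepsilon(q_*-\delta)+o(1)$. Restricted to $\overline{(c_*-r)_+}\ge\delta$, it is at most $F-\kappa+\varepsilon+o(1)$. For $0<\varepsilon<\kappa$, both sets therefore have vanishing Gibbs weight. If $\beta<\beta_c$, the first set is empty and $\varepsilon=0$ is allowed.

Outside these sets,
$$\sum_x|\rho_x-\rho_x^*|=2\sum_x(\rho^*_x-\rho_x)_+\le4\delta+2/M .$$
This proves the first claim.

The law of $H$ and the gain are invariant under rotations within each line. Hence
$$\mathbb E\langle Y_2\rangle_\varepsilon=\frac3{w+2}\,\mathbb E\Big\langle\sum_x\rho_x^2\Big\rangle_\varepsilon .$$
Since $\sum_x(\rho_x^*)^2\to q_*^2$, the second claim follows from the first. ∎

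**Proof of Theorem 1(b).** If $\lambda=0$, evaluating each $H_x$ in one fixed direction already shows that $\max_xE_x\to\infty$. Lemma 7 then gives the claim.

Let $\lambda>0$. For the maximum of finitely many centered unit-variance Gaussians, the density divided by the standard normal density is nondecreasing [Tsi75, CCK15]. Indeed, given that one variable equals $s$, the probability that all the others lie below $s$ increases with $s$. The ratio of the two tail probabilities is therefore nondecreasing too. By approximation on finite nets, this applies to $\sqrt wE_x$.

Since $\mathbb P(E_x>E_0-\delta)\to1$, for $s>E_0$ we obtain
$$\mathbb P(E_x>s)\ge\exp\Big[-\frac w2\big(s^2-(E_0-\delta)^2\big)-O(1)\Big].$$
There are $M=e^{w/\lambda+o(w)}$ independent lines. Hence $\max_xE_x\ge\sqrt{E_0^2+2/\lambda}-o(1)$, and Lemma 7 concludes the proof. ∎

## 7 Conclusions and Perspectives

When a linewidth contains many more than $\log N$ modes, frequency matching leaves the free energy of the spherical model unchanged. With exact matching it creates a degeneracy: at and below the glass temperature, the frozen part of the configuration can move onto a single line at no extensive cost. This explains why pseudo-localization and the glass transition have the same temperature in this model.

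The results concern real amplitudes, as does the analytical chapter of [Nie23], and periodic frequencies. Complex phasors and free boundaries are not treated. For $w=1$ we obtain only the divergence in Theorem 1(b), and its proof uses couplings with repeated indices, which the simulations omit. In the glass phase at zero gain, the flat and condensed spectra tie at leading order. We have not determined which of them the subextensive terms select.

## Appendix A: Proof of Inequality (14)

For $k=4$, (14) is an identity. Put $J_a(y)=\varphi(y)-\varphi(ay)/a$. The cases $k=2$ and $k=3$ read

$$J_3(y)\le\frac{1+y}4,\qquad J_{3/2}(y)\le\frac{2+y}{12}.$$

Differentiating in $a$ gives $J_a(y)=\int_1^aQ(by)\,b^{-2}db$, where

$$Q(y)=\frac{\ell(1-1/y)}{(1-1/y)^2}=\int_0^1\frac{sy\,ds}{(1-s)y+s}.$$

The function $Q$ is concave, so it lies below its tangent at $y=3$:
$$Q(y)\le\tfrac92(\log3-1)+\big(1-\tfrac34\log3\big)y\le0.45+0.18\,y .$$
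Hence $J_3\le0.3+0.2\,y$ and $J_{3/2}\le0.15+0.075\,y$. Both required bounds follow for $y\ge1$. ∎

## Appendix B: Concentration Uniform in the Spectrum

A direct union bound fails, because concentrated spectra have large variance while spread spectra are numerous. We separate the two effects by ranking the lines by intensity, a device familiar from bounds on random matrix norms.

For $\beta\in(0,\infty]$ let $U(r)=\beta^{-1}\log\int e^{\beta H}d\lambda_r$, read as a maximum when $\beta=\infty$. We prove that, for every small $\delta>0$,

$$\mathbb E\sup_r\,[U(r)-\mathbb EU(r)]_+\le C\delta\,(N+\mathbb E\|H\|)+o(N), \tag{20}$$

with $C$ absolute. At $\beta=\infty$, (20), (G3) and symmetry give $\mathbb E\|H\|\le CN$, after absorbing the term $C\delta\,\mathbb E\|H\|$. Estimate (17) then follows.

**Rounding.** Put $b=\lceil\delta^{-2}\rceil$, and fix a large integer $D$. Rank the lines by decreasing intensity. For $a\in\{0,\dots,b-1\}$ and $j\ge1$, let $n_j=D^{a+(j-1)b}$. Call the ranks in $(n_j,Dn_j]$ the $j$-th gap, and let $\gamma_j$ be the fraction of the intensity it carries. Different values of $a$ give disjoint gaps, so we can choose $a$ with $\sum_j\gamma_j\le\delta^2$. The remaining ranks form the blocks $B_0=[1,n_1]$ and $B_j=(Dn_j,n_{j+1}]$.

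Set to zero the lines in the gaps and those with $r_x<\delta^2$. Round the other radii down to a geometric grid of ratio $1+\delta$. Round each direction to a fixed $\delta$-net with at most $(3/\delta)^w$ points. This moves $\sigma$ by at most $C\delta\sqrt N$. By (G4), it changes $U(r)$ by at most $C\delta\|H\|$. Call the rounded quantity $\tilde U$; its reference measure is still a product over lines.

**Decomposition.** Let $H^j$ collect the terms whose last block is $B_j$. Let $U_j(\sigma_{<j})$ be $\beta^{-1}$ times the log-partition function of $H^j$ over block $j$, with the earlier blocks fixed. Then
$$\tilde U\le\sum_j\max_{\sigma_{<j}}U_j(\sigma_{<j}).$$
The fields $H^j$ are independent. The mean $\mathbb EU_j$ does not depend on the earlier directions, since the covariance of $H^j$ involves them only through their norms. Jensen's inequality, applied block by block, gives $\mathbb E\tilde U\ge\sum_j\mathbb EU_j$.

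Let $Nv_j$ be the variance of $H^j$, and put $\phi_j=\nabla\xi(r)\cdot\mathbf 1_{B_j}$. Then $v_0\le M$, and $\sum_j\phi_j\le4$ by (1). For $j\ge1$, convexity and the ranking give
$$v_j\le\phi_j\max_{B_j}r\le\frac{M\gamma_j\phi_j}{(D-1)n_j}.$$
By Cauchy–Schwarz,

$$\sum_{j\ge1}\sqrt{n_jv_j}\le2\sqrt{M/(D-1)}. \tag{21}$$

**Union bound.** For $j\ge1$, the variable $U_j$ is specified by $a$, a list of at most $D^bn_j$ lines with their rounded radii, and at most $n_j$ net points. Since $\log N=o(w)$, for each $a$ there are at most $e^{C_\delta wn_j}$ possibilities, where $C_\delta=1+\log(3/\delta)$. For $j=0$ there are $e^{o(w)}$ possibilities.

Gaussian concentration now shows that, with probability at least $1-2e^{-s}$, all these variables satisfy
$$U_j-\mathbb EU_j\le\sqrt{2Nv_jn_j(2C_\delta w+s)}\quad(j\ge1),\qquad U_0-\mathbb EU_0\le\sqrt{2NM(o(w)+s)} .$$
Sum over $j$ using (21), integrate over $s$, and recall that $Mw=N$. This gives
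$$\mathbb E\sup_r[\tilde U-\mathbb E\tilde U]_+\le CN\sqrt{C_\delta/D}+o(N).$$
Choosing $D\ge C_\delta/\delta^2$ proves (20). ∎
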